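# Exact Mott boundaries and defect pairing of lattice bosons in layered structures with a synthetic magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bose–Hubbard model, with no cutoff on the occupation numbers, on a stack of $L$ square lattices with flux $f$ per plaquette. Existing phase diagrams place the edge of a Mott lobe where one extra particle or hole costs no energy. We prove that this criterion is exact for every rational flux, every integer filling and every $L$, including the cubic limit, below a flux-dependent value of the hopping. The boundaries are then given by convergent series. We also prove that, at any fixed small hopping in a finite stack, the criterion is false for all sufficiently weak nonzero rational fluxes. The defects then form $d$-wave pairs, which shorten the lobe on both sides. Finally, we show that an anisotropic cubic lattice reproduces the lobes of a slab to first order in the hopping, but not to second order.

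## I. Introduction

Laser-assisted tunneling lets neutral atoms in an optical lattice move as if they were charged particles in a strong magnetic field [1]. The field frustrates the hopping and therefore changes the Mott lobes of the Bose–Hubbard model [2]. Zaleski and Polak [3] computed these lobes for stacks of square lattices in the quantum rotor approximation. They found a non-monotonic dependence on the flux, and they matched the critical couplings of finite stacks to those of anisotropic cubic lattices.

For a single layer, the boundary has been related to the edge of the Hofstadter spectrum by mean-field theory [4], by an effective action [5], and by the third-order strong-coupling expansion of Niemeyer, Freericks and Monien [6], which extends Ref. [7]. On the rigorous side, Fernández, Fröhlich and Ueltschi [8] located the boundary to first order in the hopping, at zero flux and with at most two bosons per site. General perturbative methods give a gap well inside a lobe but do not reach its edge [9,10].

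The calculations of Refs. [3–7] all test the insulator against a single added or removed boson. This gives the true boundary only if defects do not bind, and in a magnetic field there is reason for doubt. Virtual hopping produces an attraction of order $t^2/U$ between defects. At flux $p/q$ the band has $q$ degenerate minima [5,11], so a pair might avoid the on-site repulsion by occupying a suitable combination of them. At weak flux the band is also almost flat, which favors correlated states near the lobes [12]. Here we prove that no binding occurs at fixed rational flux as $t\to0$, and that binding does occur at fixed small $t$ as $f\to0$.

In Sec. II we define the model and bring it to a convergent normal form. In Sec. III we derive the exact phase boundary, prove pairing in a weak field, and compare finite stacks with the cubic lattice. Section IV contains the conclusions.

## II. Model

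The sites $r=(x,y,z)$ of the lattice $\Omega$ have $x,y$ periodic modulo $\ell$ and $z=1,\dots,L$ with open ends. By $L=\infty$ we mean the cubic lattice, approximated by a torus with $\ell^3$ sites. The flux is $f=p/q$ in lowest terms, $\theta=2\pi f$, and $\ell\to\infty$ through multiples of $q$. The Hamiltonian is

$$
H=\frac U2\sum_r n_r(n_r-1)-t\sum_{r,s}T_{rs}a_r^\dagger a_s,\qquad T=T_\parallel+\eta T_\perp ,\tag{1}
$$

where $t>0$ and $0<\eta\le1$. The matrix $T_\perp$ joins adjacent layers with amplitude 1, and

$$
(T_\parallel\phi)(x,y)=\phi(x+1,y)+\phi(x-1,y)+e^{i\theta x}\phi(x,y+1)+e^{-i\theta x}\phi(x,y-1).
$$

Let $\lambda_f$ be the top of the spectrum of $T_\parallel$. The top of the spectrum of $T$ and the corresponding layer profile are

$$
\Lambda=\lambda_f+2\eta\cos\frac{\pi}{L+1},\qquad g(z)=\sqrt{\frac2{L+1}}\,\sin\frac{\pi z}{L+1}.
$$

Fix a filling $n\ge1$, and let $E(j)$ be the lowest energy with $n|\Omega|+j$ bosons. The Mott lobe is the interval $[\mu_-,\mu_+]$ on which $\lim_{\ell\to\infty}|\Omega|^{-1}\min_j[E(j)-\mu j]$ does not depend on $\mu$. The one-defect thresholds are

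$$
e_+=\lim_{\ell\to\infty}[E(1)-E(0)],\qquad e_-=\lim_{\ell\to\infty}[E(0)-E(-1)].
$$

We want to know whether $\mu_\pm=e_\pm$. In derivations we set $U=1$, and $C$ denotes a constant that may change from line to line.

### A. Normal form

Put $\nu_r=n_r-n$, $N=\sum_r\nu_r$, $\mathcal E=\sum_r\nu_r^2$ and $V=-\sum T_{rs}a_r^\dagger a_s$. Up to a constant, $H=(n-\frac12)N+\frac12\mathcal E+tV$.

Let $|j\rangle$ be the one-site state with $\nu=j$. A *monomial* is a tensor product, over a finite set of sites called its support, of factors from the list

$$
|i\rangle\langle j|\ \text{ with }(i,j)\ne(0,0),\qquad Q=\sum_{|j|\ge2}|j\rangle\langle j|,\qquad b=QaQ,\qquad b^\dagger .
$$

The operator $a$ equals $b$ plus at most four matrix units. We always eliminate $|0\rangle\langle0|$ by writing

$$
|0\rangle\langle0|=1-|1\rangle\langle1|-|{-1}\rangle\langle-1|-Q.\tag{2}
$$

For a monomial, let $\mathcal E_{\rm in}=\sum j^2$ and $\mathcal E_{\rm out}=\sum i^2$, where each factor $Q,b,b^\dagger$ adds 4 to both sums. All monomials below conserve $N$ and contain at most two factors $b,b^\dagger$. A nonconstant monomial is

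- *one-defect* if $\mathcal E_{\rm in}=\mathcal E_{\rm out}=1$;
- *multi-defect* if both numbers are at least 2;
- *off-diagonal* otherwise.

An off-diagonal monomial contains only matrix units. One of its two energies is at most 1, and their difference is even and nonzero. Hence $\mathcal E_{\rm in}+\mathcal E_{\rm out}\le2|\mathcal E_{\rm out}-\mathcal E_{\rm in}|$.

For a sum $O=\sum\alpha_MM$ of monomials, with $|M|$ the size of the support, we define

$$
\|O\|=\sup_r\sum_{M\ni r}|\alpha_M|\,4^{|M|}.
$$

The next lemma is a local block diagonalization in the spirit of Refs. [9,10]. It decouples the one-defect states as well as the vacuum (compare Ref. [13]).

**Lemma 1.** *There is $K=K(n)$ such that, for $t<1/K$, an $N$-conserving unitary transforms $H$ into*

$$
\tilde H=E_0+(n-\tfrac12)N+\tfrac12\mathcal E+\sum_{m\ge1}t^mD_m,\qquad\|D_m\|\le K^m .\tag{3}
$$

*The $D_m$ contain only one-defect and multi-defect monomials. Each coefficient in $D_m$ is a sum of products of $m$ amplitudes $T_{rs}$ on a connected set of bonds containing the support, and the bound holds with absolute values taken term by term. The construction preserves gauge covariance and the lattice symmetries of $H$.*

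*Proof.* Let $S$ be a sum of off-diagonal monomials, and let $\|S\|'$ be its norm with the extra weight $\mathcal E_{\rm in}+\mathcal E_{\rm out}$. If all supports in $O$ have at most $m$ sites, then

$$
\|[S,O]\|\le4(n+2)\,m\,\|S\|'\,\|O\|.\tag{4}
$$

To see this, note that only overlapping monomials contribute. On a shared site $s$, the factor $|i\rangle\langle j|$ of $S$ times the factor of $O$ is a multiple of a matrix unit. Expanding it by Eq. (2), if necessary, gives weight at most $1+3\cdot4\le4^2$, which is covered by the weights of the two factors.

Put $\omega_s=i^2+j^2\ge1$. The factors $b,b^\dagger$, of which there are at most two, produce a scalar no larger than $(n+2)\sum_{s\ \rm shared}\omega_s$. Also, the sum of $\omega_s$ over the whole monomial of $S$ is $\mathcal E_{\rm in}+\mathcal E_{\rm out}$. So the pairs in which a given site $r$ belongs to the monomial of $S$ contribute at most $(n+2)\|S\|'\|O\|$. Those in which it belongs to the monomial of $O$ contribute at most $m$ times this. Adding the two operator orderings gives Eq. (4).

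Now let the unitary solve $\partial_t\mathcal U=S\,\mathcal U$ with $\mathcal U(0)=1$ and $S=\sum_{m\ge0}t^mS_m$. The transformed operators satisfy $\partial_t\tilde V=[S,\tilde V]$ and $\partial_t\tilde H=[S,\tilde H]+\tilde V$. With $\tilde V=\sum t^mV_m$ and $V_0=V$, this reads

$$
(m+1)V_{m+1}=\sum_{i+j=m}[S_i,V_j],\qquad (m+1)D_{m+1}=\tfrac12[S_m,\mathcal E]+O_m,
$$

$$
O_m=V_m+\sum_{i+j=m,\ j\ge1}[S_i,D_j].
$$

For each off-diagonal term $\alpha M$ of $O_m$, we put $2\alpha M/(\mathcal E_{\rm out}-\mathcal E_{\rm in})$ into $S_m$. Then $S_m$ is anti-Hermitian, it cancels those terms, and $\|S_m\|'\le4\|O_m\|$. Constants are collected in $E_0$.

By induction, $V_m$, $S_m$ and $D_{m+1}$ are supported on connected sets of at most $m+1$ bonds. Let $u_m=\max(\|V_m\|,\|O_m\|)$, so that $\|D_j\|\le u_{j-1}/j$. The support factor in Eq. (4) is at most $j+2\le2(m+1)$ in the equation for $V_{m+1}$, and at most $j+1\le 2j$ in $[S_i,D_j]$. These factors are cancelled by the divisions by $m+1$ and by $j$, respectively. Therefore

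$$
u_{m+1}\le C\sum_{i+j=m}u_iu_j .
$$

This Catalan recursion gives $u_m\le K^{m+1}$. In each finite-dimensional sector of fixed $N$ the series converge and solve the differential equations, which proves Eq. (3). The remaining statements follow from the explicit recursion. ∎

### B. Defects and their interaction

Let $c_r=|0\rangle\langle1|_r$. These operators commute with each other, and they satisfy $c_r^2=0$ and $\|c_r\|=1$. The one-defect terms for particles have the form $\sum h_{rs}c_r^\dagger c_s$. We write $\varepsilon_+$ for the bottom of the spectrum of $h$ on the infinite lattice. On the torus, $h$ differs from the periodized infinite-volume operator only at orders $m\ge\ell$, hence by some $\delta_\ell\to0$ in operator norm.

Between states with all $\nu_r\in\{0,1\}$, the recursion gives for $D_2$ the usual second-order expression built from the off-diagonal hops. There are two such hops:

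- $(0,0)\to(1,-1)$, with squared amplitude $n(n+1)$ and energy cost 1;
- $(1,0)\to(2,-1)$, with squared amplitude $n(n+2)$ and energy cost 2.

In units of $t^2|T_{rs}|^2$, a bond carrying zero, one or two particles therefore has energy $-2n(n+1)$, $-n(n+2)/2$ or $0$. In addition, a particle at $r$ can fill the hole of a virtual pair on the bond $sr'$. This moves it to $r'$ with amplitude $-n(n+1)t^2T_{r's}T_{sr}$, provided that $\nu_s=0$.

With $Z$ the diagonal matrix $Z_{rr}=\sum_s|T_{rs}|^2$, we obtain

$$
h=-(n+1)tT-n(n+1)t^2T^2+\tfrac12n(5n+4)t^2Z+O(t^3).\tag{5}
$$

Consider a pair state $2^{-1/2}\sum\Psi(r,s)c_r^\dagger c_s^\dagger|0\rangle$ with $\Psi$ symmetric and $\Psi(r,r)=0$. Its interaction energy vanishes at first order. At second order, the bond energies give a nearest-neighbor potential $-n^2t^2|T_{rs}|^2$, and the blocked two-step hops give the remaining part of

$$
I_2=-n(3n+2)t^2\sum_{r,s}|T_{rs}\Psi(r,s)|^2+2n(n+1)t^2\sum_s\Big|\sum_rT_{sr}\Psi(r,s)\Big|^2 .\tag{6}
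$$

For holes, $T$ is complex conjugated, the leading factor $n+1$ in Eq. (5) becomes $n$, and the squared amplitude $n(n+2)$ becomes $n^2-1$. This replaces $n(5n+4)$ by $(n+1)(5n+1)$, and $n(3n+2)$ by $(n+1)(3n+1)$. All arguments below apply to holes after $\nu\to-\nu$, so we give them for particles.

We next bound $\tilde H$ from below for any number of defects. Define

$$
B_r=\nu_r(\nu_r-1),\qquad B=\sum_rB_r,\qquad P_{rs}=(c_rc_s)^\dagger c_rc_s .
$$

Then $(n-\frac12)N+\frac12\mathcal E=nN+\frac12B$. Call a level *costly* if it lies outside $\{0,1\}$. On costly levels, $B_r\ge\max(2,|\nu_r|)$.

Take any monomial in Eq. (3) other than $c_r^\dagger c_s$. Each of its two sides contains either a costly level or two particles. By the Cauchy–Schwarz inequality, its quadratic form is bounded by $C(\sum B_r+\sum P_{rs})$, with the sums over its support. This includes the factors $b$, since $\sqrt{n_rn_s}\le C(B_r+B_s)$ on costly levels.

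At first order at least one side is costly, so the bound improves to $C[\delta^{-1}(B_r+B_s)+\delta P_{rs}]$ for any $\delta\le1$. We choose $\delta$ to be a large multiple of $t$. Summing over orders by Lemma 1, and using $|N-\sum c_r^\dagger c_r|\le B$, we find for small $t$ and $|\varepsilon|\le\frac18$ that

$$
\tilde H-E_0-(n+\varepsilon)N\ \ge\ \sum_{r,s}(h-\varepsilon)_{rs}c_r^\dagger c_s+\tfrac18B-Ct^2\sum_{r\ne s}2^{-|r-s|}P_{rs}.\tag{7}
$$

Here $C$ depends only on $n$.

For upper bounds we use the following observation. Suppose a normalized, localized state of $j$ particles has energy $E_0+j\mu$. Place magnetic translates of it on a sparse superlattice. By Lemma 1, their mutual interaction is exponentially small in the spacing. Every chemical potential above $\mu$ then favors a positive density of particles, so $\mu_+\le\mu$.

## III. Results

### A. Phase diagram

We start with bounds that are uniform in the flux and in the geometry.

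**Proposition 1.** *For $t/U$ below a constant depending only on $n$, and uniformly in $f$, $L$ and $\eta$,*

$$
0\le e_+-\mu_+\le Ct^2/U,\qquad e_+=nU-(n+1)\Lambda t+O(t^2/U),
$$

$$
0\le\mu_--e_-\le Ct^2/U,\qquad e_-=(n-1)U+n\Lambda t+O(t^2/U).
$$

*Proof.* Since $P_{rs}\le c_r^\dagger c_r$, the right side of Eq. (7) is at least $B/8$ when $\varepsilon=\varepsilon_+-\delta_\ell-C't^2$ and $C'$ is large. Together with the hole version, this gives $E(0)=E_0$ and $\mu_+\ge n+\varepsilon_+-C't^2$.

The one-particle space is invariant under $\tilde H$. On its complement in the sector $N=1$ we have $B\ge2$, so the energies there are higher by a constant. Thus $e_+=n+\varepsilon_+$. A one-particle wave packet gives $\mu_+\le e_+$, and Eq. (5) gives the expansion. ∎

The width of the lobe is therefore $U-(2n+1)\Lambda t+O(t^2/U)$. Since $\lambda_0=4$, $\lambda_{1/3}=1+\sqrt3$ and $\lambda_{1/2}=2\sqrt2$, the lobe is wider at $f=1/3$ than at $f=0$ or $f=1/2$. This proves, at strong coupling and for all $L$, the non-monotonic flux dependence reported in Ref. [3].

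At a fixed rational flux the error term can be removed entirely.

**Theorem 1.** *For every $f=p/q$, every $n\ge1$, $1\le L\le\infty$ and $0<\eta\le1$, there is $t_1>0$ such that*

$$
\mu_+=e_+,\qquad\mu_-=e_-\qquad\text{for }0<t/U<t_1 .
$$

*Both boundaries are given there by convergent power series in $t$, which begin*

$$
\begin{aligned}
\mu_+&=nU-(n+1)\Lambda t-\big[n(n+1)\Lambda^2-\tfrac12n(5n+4)\bar Z\big]\frac{t^2}U+\dots,\\
\mu_-&=(n-1)U+n\Lambda t+\big[n(n+1)\Lambda^2-\tfrac12(n+1)(5n+1)\bar Z\big]\frac{t^2}U+\dots,
\end{aligned}\tag{8}
$$

*where $\bar Z=4+2\eta^2[1-g(1)^2]$, with $g(1)=0$ for $L=\infty$.*

For $L=1$ these coefficients agree with Ref. [6]. The theorem shows that the series converges and that it is the true many-body boundary.

We first describe the band edge of one layer. Harper's equation on $\mathbb Z_q$,

$$
u(x+1)+u(x-1)+2\cos(\theta x)\,u(x)=\lambda u(x),\tag{9}
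$$

has a simple largest eigenvalue with a positive, even eigenvector $u$, by the Perron–Frobenius theorem. Chambers' formula [14] states that the characteristic polynomial of the $q\times q$ Bloch matrix of $T_\parallel$ is $\Delta(E)-2\cos qk_x-2\cos qk_y$, where $\Delta$ is monic and independent of $k$.

It follows that the largest eigenvalue in Eq. (9) is $\lambda=\lambda_f$, and simplicity gives $\Delta'(\lambda_f)>0$. On the zone $|k_x|,|k_y|\le\pi/q$, the top band thus has a unique, nondegenerate maximum at $k=0$. The band-edge states with period $q$ in both directions are spanned by

$$
\psi_j(x,y)=e^{i\theta jy}u(x+j),\qquad j\in\mathbb Z_q .
$$

The key fact is that no pair state built from these functions can avoid the on-site repulsion.

**Lemma 2.** *For every $p/q$, the $q(q+1)/2$ products $\psi_i\psi_j$ with $i\le j$ are linearly independent.*

*Proof.* Products with different values of $i+j$ modulo $q$ have different $y$ dependence. So we fix an integer $\sigma$ and consider the products $\psi_{-i}\psi_{\sigma+i}$. Their $x$ dependence is given by the columns of the matrix

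$$
Y(x,i)=u(x+i+\sigma)\,u(x-i),\qquad x,i\in\mathbb Z_q ,
$$

which is symmetric and has positive entries. The indices $i$ and $-\sigma-i$ label the same product. We must therefore show that $Yv=0$ and $v(i)=v(-\sigma-i)$ imply $v=0$.

Let $\mathsf J$ be the cyclic shift plus its inverse. Applying Eq. (9) to both factors of $Y$ gives

$$
(\mathsf JY+Y\mathsf J)(x,i)=[\lambda-2\cos\theta(x+i+\sigma)]\,[\lambda-2\cos\theta(x-i)]\,Y(x,i).
$$

Put $\mathsf C=\operatorname{diag}\cos\theta(x+\sigma/2)$ and $\mathsf A=\mathsf J-4\mathsf C^2+2$. By the product formulas for cosines, the last equation becomes

$$
\mathcal L(Y):=\mathsf AY+Y\mathsf A+4\lambda\,\mathsf CY\mathsf C=\lambda^2Y.\tag{10}
$$

The map $\mathcal L$ is symmetric in the Hilbert–Schmidt product. Acting on the $q^2$ matrix entries, it is irreducible and has nonnegative off-diagonal elements. Because $Y$ has positive entries, $\lambda^2$ is the largest eigenvalue of $\mathcal L$, and it is simple.

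We now use Lieb's reflection-positivity argument [15]. In an eigenbasis of $Y$, with eigenvalues $y_a$,

$$
\operatorname{tr}Y\mathcal L(Y)=2\operatorname{tr}\mathsf AY^2+4\lambda\sum_{a,b}y_ay_b|\mathsf C_{ab}|^2 .
$$

This does not decrease when $Y$ is replaced by $|Y|=\sqrt{Y^2}$. Simplicity forces $|Y|=\pm Y$, and $\operatorname{tr}Y>0$ shows that $Y$ is positive semidefinite.

If $Yv=0$, Eq. (10) gives $\langle\mathsf Cv,Y\mathsf Cv\rangle=0$, and hence $Y\mathsf Cv=0$. So $\ker Y$ is invariant under all polynomials in $\mathsf C$. Since $p$ and $q$ are coprime, the diagonal of $\mathsf C$ takes different values on different pairs $\{i,-\sigma-i\}$. A nonzero symmetric $v\in\ker Y$ would therefore put the indicator function of one such pair in $\ker Y$. This is impossible, because the entries of $Y$ are positive. ∎

*Proof of Theorem 1.* Constants may now depend on $f,L,\eta$ and $n$. Let $\Gamma=q\mathbb Z\times q\mathbb Z$, with a further factor $\mathbb Z$ when $L=\infty$, and let $\mathcal C$ be its unit cell. On waves $e^{ik\cdot r}v(r)$ with $\Gamma$-periodic $v$, the operator $h$ acts as a matrix $h(k)$.

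*The dressed band.* By Lemma 1, $h(k)/t$ is analytic in $t$ and $k$. As $t\to0$ it tends to $-(n+1)T(k)$, together with its $k$ derivatives. Near $k=0$, the lowest eigenvalue of this limit is isolated and has multiplicity $q$.

The two in-plane unit magnetic translations commute with $h$ and preserve $k$. They commute with each other up to the factor $e^{i\theta}$, so every eigenvalue of $h(k)$ has a multiplicity divisible by $q$. The lowest level therefore does not split for small $t$. It is even in $k$ by inversion symmetry, so its nondegenerate global minimum stays at $k=0$.

Let $\Pi$ project onto the $q$-dimensional ground space $\mathcal V$ of $h(0)$. The spectral projection at $k$ differs from $\Pi$ by $O(|k|)$. Hence, throughout the zone,

$$
h(k)-\varepsilon_+\ \ge\ C^{-1}t\,\big(|k|^2+1-\Pi\big).\tag{11}
$$

Moreover, $\varepsilon_+/t$ is analytic in $t$. First-order perturbation theory for $h(0)/t$, with Eq. (5), gives the coefficients in Eq. (8).

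Choose a basis $\chi_1,\dots,\chi_q$ of $\mathcal V$, orthonormal on $\mathcal C$, that tends to the normalized functions $\psi_jg$ as $t\to0$ (with $g$ constant if $L=\infty$). By Lemma 2 and continuity, the matrix $\chi_i(r)\chi_j(r)$, with rows $r\in\mathcal C$ and columns $i\le j$, has a left inverse that is bounded uniformly for small $t$.

*The kinetic energy controls the pair density.* This step plays the role of Dyson's lemma for hard spheres [16]. Using the periodized $h$, define

$$
\mathcal K=\sum_{r,s}(h-\varepsilon_+)_{rs}c_r^\dagger c_s\ge0,
$$

$$
d_i=\sum_{s\in\mathcal C}\overline{\chi_i(s)}\,c_s,\qquad \bar c_r=\sum_i\chi_i(r)d_i,\qquad\rho_r=c_r-\bar c_r .
$$

The operator $\rho_r=\sum_s\alpha_sc_s$ corresponds to a linear functional $\alpha$ that vanishes on $\mathcal V$. On a wave $e^{ik\cdot s}v(s)$, this functional is bounded by

$$
C(1+|r|)\big(|k|\,\|v\|+\|(1-\Pi)v\|\big).
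$$

By Eq. (11), the sum of its squared $\Gamma$-translates is at most $Ct^{-1}(1+|r|)^2(h-\varepsilon_+)$ as a one-body quadratic form. A positive matrix $m$ gives a positive operator $\sum m_{rs}c_r^\dagger c_s$. Therefore

$$
\sum_{\Gamma\text{-translates}}\rho_r^\dagger\rho_r\le Ct^{-1}(1+|r|)^2\,\mathcal K .\tag{12}
$$

The operators $c_r$, $\bar c_r$, $\rho_r$ and $d_i$ all commute and are uniformly bounded. The constraint $c_r^2=0$ gives

$$
\sum_{i,j}\chi_i(r)\chi_j(r)\,d_id_j=\bar c_r^{\,2}=-(c_r+\bar c_r)\rho_r .
$$

Applying the left inverse, we get $\|d_id_j\Phi\|\le C\sum_{r'\in\mathcal C}\|\rho_{r'}\Phi\|$ for every many-body vector $\Phi$. Since $c_rc_s=\bar c_r\bar c_s+c_r\rho_s+\bar c_s\rho_r$, it follows for $r\in\mathcal C$ that

$$
P_{rs}\le C\Big(\rho_s^\dagger\rho_s+\sum_{r'\in\mathcal C}\rho_{r'}^\dagger\rho_{r'}\Big).
$$

Summing over translates and using Eq. (12), we obtain

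$$
\sum_{r\ne s}2^{-|r-s|}P_{rs}\le Ct^{-1}\mathcal K .\tag{13}
$$

Now take $\varepsilon=\varepsilon_+-\delta_\ell$ in Eq. (7). Its right side is at least $(1-Ct)\mathcal K$, which is nonnegative for small $t$. Thus $E(j)-E(0)\ge j(e_+-\delta_\ell)$ for every $j$, and $\mu_+\ge e_+$. Proposition 1 gives the reverse inequality. ∎

### B. Effect of a weak synthetic magnetic field

The value $t_1$ in Theorem 1 cannot be chosen independently of the flux. Let $\beta_L=\sum_zg(z)^4$, so that $\beta_1=1$ and $\beta_L=3/[2(L+1)]$ for $L\ge2$.

**Theorem 2.** *Let $L<\infty$. There are $t_2,K'>0$, depending on $n$, $L$ and $\eta$, with the following property. For $0<t/U<t_2$ and every rational $f$ with $0<|f|\le e^{-K'U/t}$,*

$$
\mu_+\le e_+-n(3n+2)\,\beta_L|f|^3\frac{t^2}U,\qquad
\mu_-\ge e_-+(n+1)(3n+1)\,\beta_L|f|^3\frac{t^2}U .
$$

The Mott plateau thus ends while a single defect still has a gap. The mechanism is visible in Eq. (6), whose repulsive term vanishes for a $d$-wave pair. In Haldane's language [17], the pseudopotential at relative angular momentum 2 is negative. Two effects compete with it. The lowest Landau level has a nonzero width, and lattice corrections to its wave functions [18] expose the pair to the on-site repulsion at the same order $f^3$. We control both, to all orders in $t$.

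It suffices to take $f>0$. Constants below do not depend on $t$ or $f$. We use the symmetric gauge and let $W_a$ be the in-plane shift by $a\in\mathbb Z^2$, multiplied by the Peierls phase of the straight segment. Then

$$
\tilde h:=\frac h{(n+1)t}=\sum_ah_a(\theta)W_a ,
$$

where the $h_a$ are $L\times L$ matrices. They are invariant under rotation of $a$ by $90^\circ$, and hence Hermitian.

A contribution of order $m$ to $h_a$ carries a phase $e^{i\theta\mathcal A}$, with an enclosed area $|\mathcal A|\le Cm^2$. By Lemma 1, $h_a$ is therefore smooth in $\theta$. Its part beyond first order is $O(t\,2^{-|a|})$, as is each fixed $\theta$ derivative of that part.

The same formula defines $\tilde h$ on functions on $\mathbb R^2$, with the same spectrum, and its action commutes with restriction to the lattice. We factor $L^2(\mathbb R^2)$ into cyclotron and guiding-center parts. On the cyclotron factor, $W_a=e^{i\sqrt\theta\,a\cdot X}$, where $X_1,X_2$ are a canonical pair. In this subsection $|0\rangle$ is the ground state of $X_1^2+X_2^2$.

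Odd powers of $\sqrt\theta$ cancel, so Taylor expansion gives

$$
\tilde h=\tilde h_0+\theta\tilde h_1+\theta^2\tilde h_2+\dots,\qquad\tilde h_1=\kappa(X_1^2+X_2^2)+\kappa' .
$$

The $\tilde h_j$ are matrix polynomials in $X$, with $\kappa=1+O(t)$ and $\kappa'=O(t)$. The matrix $\tilde h_0=-4-\eta T_\perp+O(t)$ has a simple lowest eigenvalue $\mathsf e_0$, with normalized eigenvector $g_t=g+O(t)$.

**Lemma 3.** *For small $t$ and $\theta$ there are a number $\mathsf e$ and a vector $w=g_t\otimes|0\rangle+\theta w_1+\dots+\theta^4w_4$ such that*

$$
(\tilde h-\mathsf e)w=O(\theta^5),\qquad\tilde h\ge\mathsf e-C\theta^5 .
$$

*The first estimate holds in every Schwartz seminorm. Each $w_j$ is a finite combination of oscillator states with bounded coefficients. The part of $w_1$ orthogonal to $g_t$ is proportional to $|0\rangle$.*

*Proof.* We apply Rayleigh–Schrödinger theory. At each order, the part orthogonal to $g_t$ is found by inverting $\tilde h_0-\mathsf e_0$. The part along $g_t$ is found by inverting the oscillator $\langle g_t,\tilde h_1g_t\rangle$, minus its ground energy, on the complement of $|0\rangle$. This produces $w$ and $\mathsf e=\mathsf e_0+\theta[1+O(t)]+O(\theta^2)$. The statement about $w_1$ holds because $\tilde h_1(g_t\otimes|0\rangle)$ is proportional to $|0\rangle$.

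For the lower bound, put $A=4-T_\parallel=\sum_{i=1,2}(1-W_{e_i})^\dagger(1-W_{e_i})$, where $e_1,e_2$ are the unit vectors. Writing $W_a$ as a phase times a product of unit shifts gives

$$
2-W_a-W_{-a}=(1-W_a)^\dagger(1-W_a)\le C|a|^2A+C\theta^2|a|^4 .
$$

Since $h_a=h_{-a}$, it follows that

$$
\tilde h\ge\tilde h_0+(1-Ct)A-Ct\theta .\tag{14}
$$

Let $\tau_\gamma$ be the phase-space translations by $\gamma\in(2\pi/\sqrt\theta)\mathbb Z^2$. They commute with every $W_a$. We use the standard harmonic approximation for Harper's operator [19]: as $\theta\to0$, the spectral projection of $A$ on $(-\infty,2\theta)$ differs in norm by $o(1)$ from the projection onto the closed span of the states $\tau_\gamma|0\rangle$.

Let $\Pi_w$ project onto the closed span of the $\tau_\gamma w$. These vectors are orthogonal up to rapidly decreasing overlaps. The Schur test, applied to their Gram matrix and to that of the translated residuals, gives $\|(\tilde h-\mathsf e)\Pi_w\|\le C\theta^5$.

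On the complement of $\Pi_w$, Eq. (14), the gap of $\tilde h_0$ and the harmonic approximation give

$$
\tilde h\ge\mathsf e_0+[2-Ct-o(1)]\theta>\mathsf e
$$

as a quadratic form. The two estimates together prove the lemma. ∎

*Proof of Theorem 2.* Put $\zeta=\sqrt{\theta/2}\,(x+iy)$, or its complex conjugate, according to the direction of the field. Tensoring $w$ with the first three guiding-center states gives functions

$$
\phi_m=[g_t(z)\zeta^m+O(\theta)]\,e^{-|\zeta|^2/2},\qquad m=0,1,2 .
$$

The correction is a polynomial in $\zeta,\bar\zeta$ with coefficients $O(\theta)$. We restrict these functions to the lattice.

For two particles, with primes marking the second, let $\xi=\sqrt{2/\theta}\,(\zeta-\zeta')$ be the complex in-plane separation in lattice units, and let $G=e^{-(|\zeta|^2+|\zeta'|^2)/2}$. Then

$$
\Psi_0:=\theta^{-1}(\phi_2\otimes\phi_0-2\phi_1\otimes\phi_1+\phi_0\otimes\phi_2)
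=\big[\tfrac12g_t(z)g_t(z')\,\xi^2+F\big]G .
$$

Here $F$ is symmetric under exchange, and it is a polynomial in $\zeta,\zeta'$ and their conjugates with bounded degree and coefficients. By the last statement of Lemma 3, at $\zeta=\zeta'$ it equals $g_t(z)g_t(z')F_0(\zeta)+O(\theta)$ for some polynomial $F_0$.

We remove the on-site amplitude with a logarithmic cutoff:

$$
\Psi=\Psi_0-\Xi,\qquad\Xi=J(\xi)FG,\qquad J(\xi)=\max\Big\{0,\,1-\frac{\ln(1+|\xi|)}{\ln R}\Big\}.
$$

The function $\Psi$ is symmetric and vanishes at $\xi=0$, so it is an admissible pair state. The cutoff satisfies

$$
0\le1-J(\xi)\le\frac{|\xi|}{\ln R},\qquad\sum_\xi[J(\xi+a)-J(\xi)]^2\le\frac{C|a|^2}{\ln R}.\tag{15}
$$

We will choose $R$ so that $R^C\sqrt\theta$ is small. Gaussian integration then gives

$$
\|\Psi\|^2=32\pi^2\theta^{-4}[1+o(1)].\tag{16}
$$

*One-body energy.* By Lemma 3, replacing $\varepsilon_+/[(n+1)t]$ by $\mathsf e$ costs at most $C\theta^5\|\Psi\|^2=O(\theta)$. After this replacement, the terms that contain $\Psi_0$ are also $O(\theta)$. Only the energy of $\Xi$ remains.

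Up to an $\ell^2$ error $O(R^C)$, the function $\Xi$ equals $J(\xi)g_t(z)g_t(z')F_0(\zeta')e^{-|\zeta'|^2}$, whose norm is $O(R\theta^{-1/2})$. Acting on the first particle, $W_a$ replaces $J(\xi)$ by $J(\xi+a)$. It also multiplies by a phase $1+O(\sqrt\theta\,|a|(|\zeta'|+R))$. Moreover, $\mathsf e=\sum_a\langle g_t,h_a(0)g_t\rangle+O(\theta)$. Therefore

$$
\langle\Xi,(\tilde h^{(1)}-\mathsf e)\Xi\rangle
=-\frac12\sum_{\zeta'}|F_0|^2e^{-2|\zeta'|^2}\sum_a\langle g_t,h_a(0)g_t\rangle\sum_\xi[J(\xi+a)-J(\xi)]^2+O(R^C\theta^{-1/2}),
$$

where the superscript indicates the particle. The sum over $\zeta'$ is $O(1/\theta)$, and the second particle contributes the same amount. With Eq. (15),

$$
\langle\Psi,(h^{(1)}+h^{(2)}-2\varepsilon_+)\Psi\rangle\le\frac{Ct}\theta\Big(\frac1{\ln R}+R^C\sqrt\theta\Big).\tag{17}
$$

*Interaction energy.* On interlayer bonds $\xi=0$, so $\Psi=0$. On the four in-plane bonds at a site, $\xi^2$ takes the values $1,1,-1,-1$, and

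$$
\Psi=\tfrac12g_t(z)^2\xi^2e^{-|\zeta|^2},
$$

up to a polynomial times a Gaussian, with coefficients $O(1/\ln R+\sqrt\theta)$. The hopping phases are $1+O(\sqrt\theta\,|\zeta|)$. The leading contributions to the repulsive term in Eq. (6) therefore cancel. Since $\sum_{x,y}e^{-2|\zeta|^2}=(\pi/\theta)[1+O(\theta)]$,

$$
I_2=-n(3n+2)\beta_L\frac{\pi t^2}\theta\Big[1+O\Big(t+\frac1{\ln R}+\sqrt\theta\Big)\Big].\tag{18}
$$

By Lemma 1, all higher orders together contribute at most

$$
Ct^3\sum_{r,s}2^{-|r-s|}|\Psi(r,s)|^2\le Ct^3/\theta .\tag{19}
$$

*Choice of parameters.* Take $\ln R=C_1/t$ with $C_1$ large, then $K'$ large, and then $t_2$ small. The bounds (17) and (19), and the errors in Eqs. (16) and (18), become an arbitrarily small fraction of the leading terms. The energy of the pair is then below $2e_+$ by at least $9/10$ of

$$
n(3n+2)\beta_L\frac{t^2\theta^3}{32\pi}=\frac{\pi^2}4\,n(3n+2)\beta_Lt^2f^3 .
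$$

The observation at the end of Sec. II converts half of this binding energy into a bound on $\mu_+$. Since $\frac9{10}\cdot\frac{\pi^2}8>1$, the theorem follows. ∎

### C. Correspondence between a finite stack and the cubic lattice

Reference [3] chose the anisotropy of a cubic lattice so that it shares one critical value with a given slab. Our results decide whether the whole lobe can be matched in this way.

By Proposition 1, the geometry enters at first order only through $\Lambda$. A stack with parameters $(L,\eta)$ therefore agrees to this order with a cubic lattice of anisotropy

$$
\eta'=\eta\cos\frac\pi{L+1},\tag{20}
$$

for all fillings and all rational fluxes at once. At equal anisotropy, the lobe of the stack is wider than that of the cubic lattice by

$$
2(2n+1)\eta t\Big[1-\cos\frac\pi{L+1}\Big]+O(t^2/U).
$$

**Corollary.** *Fix $n$, $\eta$, a rational flux and $2\le L<\infty$. For all sufficiently small $t/U$, no anisotropy $\eta'\in(0,1]$, even one depending on $t$, gives the cubic lattice the same two lobe edges as the stack.*

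*Proof.* Suppose both edges agree. Proposition 1 forces Eq. (20) to hold up to $O(t)$. The constants in Theorem 1 are locally uniform in the anisotropy, so Eq. (8) applies to both systems. Let $\delta\Lambda$ and $\delta\bar Z$ be the cubic values minus the slab values. Then $\delta\Lambda=O(t)$ and

$$
\delta\bar Z=-2\eta^2\,\frac{L-1}{L+1}\,\sin^2\frac\pi{L+1}+O(t),
$$

which is bounded away from zero. Equality of the two edges requires

$$
(n+1)\,\delta\Lambda=\tfrac12n(5n+4)\,t\,\delta\bar Z+O(t^2),\qquad
n\,\delta\Lambda=\tfrac12(n+1)(5n+1)\,t\,\delta\bar Z+O(t^2).
$$

For small $t$ these equations are incompatible, because $n^2(5n+4)\ne(n+1)^2(5n+1)$. ∎

## IV. Conclusions

At every rational flux and sufficiently small hopping, the Mott boundaries of the layered Bose–Hubbard model are exactly the edges of the dressed Hofstadter bands of one particle and one hole. The reason is that the on-site repulsion acts in every two-boson channel formed from the $q$ band minima. In a finite stack at fixed small hopping, a sufficiently weak field instead binds defects into $d$-wave pairs. The one-boson criterion of Refs. [3–7] then misses the transition, so its validity depends on the order of the limits $t\to0$ and $f\to0$. A slab and an anisotropic cubic lattice have the same lobes only to first order in $t/U$.

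These results concern the sides of the lobes at strong coupling. They do not reach the tips, and we have not computed numerical values for $t_1$, $t_2$ or $K'$. The flux window in Theorem 2 is exponentially narrow, and the proof does not cover $L=\infty$. We also leave open whether the weak-field transition is a condensation of pairs or a first-order transition driven by larger clusters.

## References

[1] D. Jaksch and P. Zoller, New J. Phys. **5**, 56 (2003).

[2] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[3] T. A. Zaleski and T. P. Polak, arXiv:1102.3283.

[4] M. Ö. Oktel, M. Niţă, and B. Tanatar, Phys. Rev. B **75**, 045133 (2007); R. O. Umucalılar and M. Ö. Oktel, Phys. Rev. A **76**, 055601 (2007).

[5] S. Sinha and K. Sengupta, arXiv:1003.0258.

[6] M. Niemeyer, J. K. Freericks, and H. Monien, Phys. Rev. B **60**, 2357 (1999).

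[7] J. K. Freericks and H. Monien, Phys. Rev. B **53**, 2691 (1996).

[8] R. Fernández, J. Fröhlich, and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006).

[9] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[10] S. Del Vecchio, J. Fröhlich, and A. Pizzo, arXiv:2108.13907.

[11] S. Powell, R. Barnett, R. Sensarma, and S. Das Sarma, arXiv:1004.0701.

[12] R. O. Umucalılar and E. J. Mueller, arXiv:1002.4099.

[13] D. A. Yarotsky, arXiv:math-ph/0411042.

[14] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[15] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[16] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[17] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[18] F. Harper, S. H. Simon, and R. Roy, arXiv:1404.5303.

[19] B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **34** (1988).
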